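\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thme}{Theorem}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{exa}[thm]{Example}
\numberwithin{equation}{subsection}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\kk}{\Bbbk}
\newcommand{\He}{\mathcal{H}}
\newcommand{\M}{\mathcal{M}}
\renewcommand{\L}{\mathcal{L}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\mm}{\mathbf{m}}
\newcommand{\nn}{\mathbf{n}}
\newcommand{\ii}{\mathbf{i}}
\newcommand{\ww}{\mathbf{w}}
\newcommand{\vv}{\mathbf{v}}
\newcommand{\T}{\mathsf{T}}
\newcommand{\la}{\langle}
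\newcommand{\ra}{\rangle}
\newcommand{\ch}{\operatorname{ch}}

\begin{document}
\title[Simple Modules for Affine Hecke-Clifford Algebras]{Simple Modules for Affine Hecke-Clifford Algebras in Positive Characteristic and at Roots of Unity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct all finite dimensional simple modules for the affine Hecke-Clifford algebras, degenerate or with any parameter $q^2\neq\pm1$, over an algebraically closed field of characteristic different from $2$. They are indexed by multisegments and are the unique simple quotients of standard modules built from ribbon shapes. The decomposition matrix is unitriangular. For integral modules of the degenerate algebra over $\C$ this specializes to the classification of Hill, Kujawa and Sussan. We also prove that segment representations alone suffice for such a classification if, and only if, the quantum characteristic is infinite.
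\end{abstract}

\maketitle

\section{Introduction}
\subsection{}
Fix an algebraically closed field $\kk$ of characteristic $p\neq2$. The spin representations of the symmetric group $S_d$ are governed by the Sergeev superalgebra, which is a quotient of Nazarov's degenerate affine Hecke-Clifford algebra \cite{n}. Jones and Nazarov \cite{jn} defined a version depending on a parameter $q\in\kk^\times$, for which we assume $q^2\neq\pm1$. We write $\He(d)$ for either affine algebra. The \emph{quantum characteristic} $e\in\{3,4,\ldots,\infty\}$ is the additive order of $1$ in the degenerate case, and the multiplicative order of $q^2$ otherwise.

Hill, Kujawa and Sussan \cite{hks} proved an analogue of Zelevinsky's classification for the degenerate algebra over $\C$. To a segment $[a,b)=\{a,\ldots,b-1\}$ of integers they attach a simple module with a single weight, a \emph{segment representation}. A multiset of segments with $|a|<b$ then gives an induced \emph{standard module}. Their main theorem \cite[\S4.4, \S8.5]{hks} says that each of these has a unique simple quotient, and that every simple \emph{integral} module arises exactly once in this way. We remove the restrictions on the field and on the eigenvalues, and we treat the non-degenerate algebra at the same time.

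We first recall what is known. By Kang, Kashiwara and Tsuchioka \cite{kkt}, the possible eigenvalues of the polynomial generators fall into \emph{components} of types
\[
A_\infty,\ B_\infty,\ C_\infty\quad(e=\infty),\qquad
A^{(1)}_{e-1},\ A^{(2)}_{e-1},\ C^{(1)}_{e/2},\ D^{(2)}_{e/2}\quad(e<\infty),
\]
each governed by a quiver Hecke superalgebra. The setting of \cite{hks} is $B_\infty$, and integral modules of the degenerate algebra in characteristic $p>0$ have type $A^{(2)}_{p-1}$. In all types the simple modules are labelled recursively by a crystal \cite{bk,ts,kko}. There are also classifications by cuspidal systems: see \cite{kr2,hmm,cl} for finite types and \cite{k1,tw,km} for affine types without odd vertices. In type $A^{(2)}_{e-1}$ cuspidal systems are due to Kleshchev and Livesey \cite{kl}, and Kleshchev \cite{k2} has described the imaginary simple modules through Schur algebras. In that approach a real cuspidal module is specified as the unique simple module of a certain quotient algebra. In type $A^{(1)}_{e-1}$ one has more: the cuspidal modules are given by ribbons \cite{mu,adm}, and every simple module is the head of an explicit skew Specht module \cite{mnss}. For Hecke-Clifford algebras in type $D^{(2)}_{e/2}$ we know of no published classification other than the recursive one.

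To describe our result, consider integral modules of the degenerate algebra. Identify segments by the rules
\[
[a,b)\sim[a+p,b+p)\sim[-b,-a).
\]
Call $[a,b)$ \emph{admissible} unless $2p$ divides $a+b$, or $p$ divides both $a$ and $b$. When $p=0$, the admissible segments are represented by those with $|a|<b$. The definition for all components is in \S\ref{SS:segments}. Let $\B_d$ be the set of multisets of admissible segments of total length $d$.

We bend each segment into a ribbon, according to the position of the graph of a fixed function relative to a chord. Ribbons whose degree is an imaginary root are glued into larger shapes. Inducing the modules attached to these shapes gives a standard module $\M(\mm)$ for each $\mm\in\B_d$.

\begin{thme}
For each $\mm\in\B_d$, the module $\M(\mm)$ has a unique simple quotient $\L(\mm)$. Every finite dimensional simple $\He(d)$-module is isomorphic to $\L(\mm)$ for exactly one $\mm\in\B_d$. Moreover, for an explicit order $\prec$,
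\[
[\M(\mm)]=[\L(\mm)]+\sum_{\nn\prec\mm}d_{\mm\nn}[\L(\nn)],\qquad d_{\mm\nn}\in\Z_{\geq0}.
\]
\end{thme}

Outside type $D^{(2)}$, and so always for the degenerate algebra, the factors of $\M(\mm)$ are specializations of calibrated modules. The character of $\M(\mm)$ is then an explicit power of $2$ times the generating function of the standard tableaux of a skew shape. In every type we obtain such a formula for the real cuspidal modules. In type $B_\infty$ the function can be chosen so that no bending occurs, and $\M(\mm)$ is the standard module of \cite{hks}.

One might hope to avoid the bending and keep the segment representations. Our second result determines how far this is possible.

\begin{thme}
Fix a component.
\begin{enumerate}
\item[(i)] Unless it has type $D^{(2)}$, its Grothendieck ring is the polynomial ring over $\Z$ on the segment representations of the admissible segments.
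\item[(ii)] Its simple modules can be classified as the heads of the ordered products of some totally ordered family of segment representations if, and only if, $e=\infty$.
\end{enumerate}
\end{thme}

Thus the basis theorem \cite[Theorem 8.5.1]{hks} survives in characteristic $p$, while the classification in its original form does not.

Several ideas come from earlier work. The ribbons and their gluing follow the type $A$ constructions of \cite{mu,adm,mnss}, and we claim no novelty for the first theorem in types $A_\infty$ and $A^{(1)}$. Our test words are modelled on the extremal and Gelfand-Graev words of \cite{k1,km,k2}, and are used as monomials are in \cite{llt}. The main work is a triangularity statement about tableaux (Proposition~\ref{P:triangular}). It has to allow for a residue being read in two directions, and it needs exact control of the powers of $2$ coming from odd residues. We use the known number of simple modules, but no results on cuspidal systems.

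We do not compute the numbers $d_{\mm\nn}$. In type $D^{(2)}$ one factor of $\M(\mm)$ is defined as a submodule of an explicit induced module, and we only bound its character. Part (ii) above concerns quotients. It does not exclude a labelling by distinguished composition factors of products of segment representations, like the one by aperiodic multisegments in type $A^{(1)}$ \cite{am}.

The paper is arranged as follows. Section~\ref{S:algebras} collects the results that we quote. Segments, shapes and their modules are introduced in Section~\ref{S:shapes}, and the triangularity is proved in Section~\ref{S:words}. The two theorems are proved in Sections~\ref{S:classification} and~\ref{S:segmentreps}.

\section{The Affine Hecke-Clifford Algebras}\label{S:algebras}

\subsection{The Algebras}
The degenerate algebra has even generators $s_1,\ldots,s_{d-1}$ satisfying the Coxeter relations, commuting even generators $x_1,\ldots,x_d$, and anticommuting odd generators $c_1,\ldots,c_d$ with $c_i^2=-1$. They satisfy
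\[
s_ic_i=c_{i+1}s_i,\qquad c_ix_i=-x_ic_i,\qquad s_ix_i=x_{i+1}s_i-1+c_ic_{i+1}.
\]
Also, $c_j$ commutes with $x_i$ for $j\neq i$, and $s_i$ commutes with $c_j$ and $x_j$ for $j\neq i,i+1$. Put $y_i=x_i^2$.

The non-degenerate algebra has generators $T_i$, $X_i^{\pm1}$, $C_i$ with the same parities and the same braid, commutation and anticommutation relations. With $\epsilon=q-q^{-1}$, the other relations are $T_i^2=\epsilon T_i+1$, $C_i^2=1$ and
\[
T_iC_i=C_{i+1}T_i,\qquad C_iX_i=X_i^{-1}C_i,\qquad T_iX_i=X_{i+1}T_i-\epsilon(X_{i+1}+C_iC_{i+1}X_i).
\]
Put $y_i=X_i+X_i^{-1}$. In both cases the PBW theorem \cite{bk} shows that $\He(d)$ is a finitely generated right module over $\kk[y_1,\ldots,y_d]$.

A module will always be a finite dimensional supermodule, and isomorphisms may be odd. We write $M\circ N$ for the module induced from the outer tensor product $M\boxtimes N$. Induction is exact. If $M$ and $N$ are simple, then $M\boxtimes N$ is simple unless both have type \texttt{Q}, in which case it is a sum of two isomorphic simple modules. Its simple summand is denoted $M\circledast N$.

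\subsection{Weights and Characters}\label{SS:characters}
Let $G=\kk$ in the degenerate case and $G=\kk^\times$ otherwise. For $a\in G$ put
\[
\mathsf q(a)=a(a+1),\qquad\text{respectively}\qquad \mathsf q(a)=2\,\frac{qa+q^{-1}a^{-1}}{q+q^{-1}}.
\]
From now on $G$ is written additively, with $1$ standing for $q^2$ in the second case. Thus $1\in G$ has order $e$. The function $\mathsf q$ identifies the set of \emph{letters} $I=G/(a\sim-a-1)$ with $\kk$. A letter is \emph{odd} if it has a representative with $2a=0$, and \emph{even} otherwise.

For a word $\ii=[i_1,\ldots,i_d]$, let $M_\ii$ be the simultaneous generalized eigenspace on which $y_k$ has eigenvalue $\mathsf q(i_k)$. We call $\ii$ a \emph{weight} of $M$ if $M_\ii\neq0$. The \emph{degree} of $\ii$ is $\alpha_{i_1}+\cdots+\alpha_{i_d}$, an element of the free abelian group on symbols $\alpha_i$. All weights of a simple module have the same degree. Let $\gamma_0$ denote the number of odd letters in a word or degree. The formal character, normalized as in \cite[\S3.5]{hks}, is
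\[
\ch M=\sum_\ii 2^{\lfloor\gamma_0(\ii)/2\rfloor-d}\,(\dim M_\ii)\,\ii .
\]
Let $*$ be the shuffle product of words. Suppose that each of $M_1,\ldots,M_n$ has a single degree, and that $\gamma_0$ is odd for exactly $r$ of them. The Mackey theorem \cite{bk} gives
\begin{equation}\label{E:shuffle}
\ch(M_1\circ\cdots\circ M_n)=2^{\lfloor r/2\rfloor}\,\ch M_1*\cdots*\ch M_n .
\end{equation}

A \emph{divided word} is an expression $\ww=i_1^{(n_1)}\cdots i_k^{(n_k)}$. It has an underlying word $i_1^{n_1}\cdots i_k^{n_k}$, which is what we mean when we speak of the weight $\ww$. If $F$ is a linear combination of words, let $\la F,\ww\ra$ be the coefficient of the underlying word, divided by $n_1!\cdots n_k!$. For $m\geq1$, put $\ww^{(m)}=i_1^{(mn_1)}\cdots i_k^{(mn_k)}$.

\subsection{Components}\label{SS:components}
A \emph{component} is the image in $I$ of a coset $\Gamma=a+\Z1\subseteq G$. It is \emph{symmetric} if $\Gamma=-\Gamma$. We parametrize $\Gamma$ by a map $\iota:\Lambda\to\Gamma$ with $\iota(c+1)=\iota(c)+1$, where $\Lambda$ is $\Z$ or $\frac12+\Z$.

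In the non-symmetric case take $\Lambda=\Z$. In the symmetric case write $-a=a+n$ with $n\in\Z$, choosing $n$ even if possible, and put $\Lambda=\frac n2+\Z$ and $\iota(c)=a+(c+\frac n2)$. Then $\iota(-c)=-\iota(c)$. The types are as follows, where $D_2^{(2)}=A_1^{(1)}$.
\[
\begin{array}{l|ccc}
&e=\infty&e\text{ odd}&e\text{ even}\\\hline
\text{non-symmetric}&A_\infty&A^{(1)}_{e-1}&A^{(1)}_{e-1}\\
\text{symmetric, }\Lambda=\Z&B_\infty&A^{(2)}_{e-1}&D^{(2)}_{e/2}\\
\text{symmetric, }\Lambda=\frac12+\Z&C_\infty&&C^{(1)}_{e/2}
\end{array}
\]
Write $\bar c$ for the letter of $\iota(c)$, and read $e\Z$ as $\{0\}$ if $e=\infty$. A point $c\in\Lambda$ is \emph{odd} if the component is symmetric and $2c\in e\Z$. Then $\overline{c-1}=\bar c$ exactly when $c$ is odd. The letter $\bar c$ is odd exactly when $c$ or $c+1$ is an odd point. No two odd points are consecutive.

Define $\omega_c$ for $c\in\Lambda$ by $\omega_{c+1}-\omega_c=\alpha_{\bar c}$, with $\omega_{-c}=-\omega_c$ in the symmetric case and $\omega_0=0$ otherwise. If $e<\infty$, then $\omega_{c+e}-\omega_c$ is the null root $\delta$, except in type $D^{(2)}$, where it is $2\delta$. The $\alpha_i$ are the simple roots. In the symmetric types the real roots are as follows, where $k\in\Z$ and $c\neq c'$ are points of $\Lambda$ strictly between $0$ and $e/2$ \cite[Proposition 6.3]{kac}:
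\begin{equation}\label{E:roots}
\begin{array}{ll}
B_\infty:&\pm\omega_c\pm\omega_{c'},\quad\pm\omega_c;\\
C_\infty:&\pm\omega_c\pm\omega_{c'},\quad\pm2\omega_c;\\
A^{(2)}_{e-1}:&\pm\omega_c\pm\omega_{c'}+k\delta,\quad\pm\omega_c+k\delta,\quad\pm2\omega_c+(2k+1)\delta;\\
C^{(1)}_{e/2}:&\pm\omega_c\pm\omega_{c'}+k\delta,\quad\pm2\omega_c+k\delta;\\
D^{(2)}_{e/2}:&\pm\omega_c\pm\omega_{c'}+2k\delta,\quad\pm\omega_c+k\delta.
\end{array}
\end{equation}
These $\omega_c$, together with $\delta$, are linearly independent. For $e<\infty$, let $\ell+1$ be the number of letters in the component. The root $k\delta$ has multiplicity $\ell$, except that the multiplicity is $1$ for odd $k$ in type $D^{(2)}$ \cite[Corollaries 7.4, 8.3]{kac}.

\subsection{Quiver Hecke Superalgebras}
Let $\mathfrak n$ be the positive part of the Kac-Moody algebra with vertex set $I$ just described. Let $\mathsf R_\beta$ be the quiver Hecke superalgebra of degree $\beta$ attached to $\He(d)$ in \cite{kkt}, with idempotents $1_\ii$. We quote the following facts.

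\begin{thm}\label{T:known}
Let $\beta$ be the degree of a word of length $d$.
\begin{enumerate}
\item[(i)] The simple $\He(d)$-modules $L$ of degree $\beta$ correspond bijectively to the simple graded $\mathsf R_\beta$-supermodules $D$, up to shifts, and $\ch L=\sum_\ii(\dim1_\ii D)\,\ii$. The module $L$ has type \texttt{Q} exactly when $\gamma_0(\beta)$ is odd.
\item[(ii)] The number of these modules is $\dim U(\mathfrak n)_\beta$.
\item[(iii)] For every module $M$ and divided word $\ww$, we have $\la\ch M,\ww\ra\in\Z_{\geq0}$.
\end{enumerate}
\end{thm}

Part (i) is the weak Morita superequivalence of \cite[\S\S3--5]{kkt}, combined with the fact that every $D$ has type \texttt{M} \cite{kko,hw}. Part (ii) follows from the categorification theorem of \cite{kko}. Part (iii) is Kato's theorem; in terms of (i), it holds because the even and odd nilHecke algebras of rank $n$ are matrix algebras of size $n!$. For integral modules, the statements about $\He(d)$ go back to \cite{bk,ts}.

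\section{Segments and Shapes}\label{S:shapes}

Until \S\ref{SS:triangularity} we work in a single component.

\subsection{Admissible Segments}\label{SS:segments}
A \emph{segment} is a set $[a,b)=\{a,a+1,\ldots,b-1\}$ with $a<b$ in $\Lambda$. Its \emph{endpoints} are $a$ and $b$, and its \emph{interior points} are the $c\in\Lambda$ with $a<c<b$. Its degree is $\omega_b-\omega_a$.

\begin{dfn}
The segment $[a,b)$ is \emph{admissible} unless $(a+b)/2$ is an odd point, or both $a$ and $b$ lie in $e\Z$. Admissible segments are taken up to translation by $e\Z$ and, in the symmetric case, up to $[a,b)\sim[-b,-a)$. We fix one representative of each class. A \emph{multisegment} is a finite multiset of admissible segments.
\end{dfn}

A segment is \emph{imaginary} if $b-a\in e\Z$ or both endpoints are odd. Otherwise it is \emph{real}.

\begin{lem}\label{L:count}
The degree is a bijection from real admissible segments to positive real roots. The number of multisegments of degree $\beta$ is $\dim U(\mathfrak n)_\beta$.
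\end{lem}

\begin{proof}
In types $A_\infty$ and $A^{(1)}$ the first claim is the usual description of the roots. In the symmetric types the degree is $\omega_b+\omega_{-a}$. For a real segment it determines the length $b-a$, and the classes modulo $e$ of those points among $b,-a$ which are not odd. So it determines the segment up to equivalence. The degrees which occur are the positive roots in \eqref{E:roots}, together with the doubles of the positive roots $\pm\omega_c+k\delta$ (with $k=0$ in type $B_\infty$). The doubles come exactly from the segments with odd midpoint.

Now let $e<\infty$. For each $k\geq1$ there are $\ell$ admissible segments of length $ke$. The only other imaginary admissible segments are $[0,ke/2)$ with $k$ odd, in type $D^{(2)}$. These numbers are the multiplicities of the imaginary roots, so the PBW theorem completes the proof.
\end{proof}

\subsection{Ribbons}\label{SS:ribbons}
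A \emph{shape} is a finite poset $P$ whose elements, called boxes, are labelled by letters. A \emph{tableau} $\T$ is a listing of the boxes compatible with the order, and it has a word $\ii(\T)$. Put $F_P=\sum_\T\ii(\T)$. Then $F_{P\sqcup P'}=F_P*F_{P'}$, and
\begin{equation}\label{E:ideals}
\la F_P,\ww\ww'\ra=\sum_J\la F_J,\ww\ra\la F_{P\setminus J},\ww'\ra,
\end{equation}
where $J$ runs over the (lower) ideals of $P$. A \emph{skew shape} is a finite convex subset of $\Z^2$, with the product order, in which the box in row $r$ and column $s$ has \emph{content} $c=s-r+c_0\in\Lambda$ and letter $\bar c$.

A \emph{ribbon} on $[a,b)$ is a skew shape with boxes $u_a,\ldots,u_{b-1}$, where $u_c$ has content $c$, such that for every interior point $c$ the box $u_c$ is directly to the right of $u_{c-1}$ or directly above it. In the first case $u_{c-1}<u_c$, and in the second $u_c<u_{c-1}$. We call $u_a$ the \emph{first} box and $u_{b-1}$ the \emph{last}. Let $o(\xi)$ be the number of odd interior points of a ribbon $\xi$. Then $\gamma_0(\xi)$ equals $2o(\xi)$ plus the number of odd endpoints.

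Fix a $\Q$-linear map $\theta$ from the span of the $\alpha_i$ to $\R$, with kernel $\Q\delta$ if $e<\infty$ and kernel $0$ if $e=\infty$. Put $f(c)=\theta(\omega_c)$. In type $A^{(1)}$ we require $f(c)>0$ for $c\notin e\Z$. The function $f$ is invariant under $e\Z$, and $f(-c)=-f(c)$ in the symmetric case. It vanishes at the odd points and otherwise separates the classes modulo $e$. We write $\theta(P)$ for the value of $\theta$ on the degree of $P$.

The \emph{slope} of $[a,b)$ is $\sigma=(f(b)-f(a))/(b-a)$. Segments of equal slope have proportional degrees, by the choice of $\theta$, and real roots are indivisible. So distinct real admissible segments have distinct nonzero slopes, while imaginary segments have slope $0$. Put
\[
h(c)=f(c)-f(a)-\sigma(c-a)\qquad(c\in\Lambda).
\]

\begin{dfn}
Suppose that $h$ vanishes at no interior point of $[a,b)$. Then $\xi[a,b)$ is the ribbon with $u_{c-1}<u_c$ if $h(c)>0$, and $u_c<u_{c-1}$ if $h(c)<0$.
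\end{dfn}

This applies to every real admissible segment $\Delta=[a,b)$, since otherwise a shorter segment $[a,c)$ would have degree proportional to that of $\Delta$. We write $\xi_\Delta$ for its ribbon.

\begin{lem}\label{L:slope}
Let $J$ be an ideal of $\xi[a,b)$, and write its set of contents as a union of maximal segments $[s,s')$. Then $h(s)\leq0\leq h(s')$ for each of them. Hence $\theta(J)\geq\sigma|J|$, with equality only if $J$ is empty or the whole ribbon.
\end{lem}

\begin{proof}
If $s'<b$, then $u_{s'-1}\in J$ and $u_{s'}\notin J$, so $h(s')>0$. Similarly $h(s)<0$ if $s>a$. Finally, $h(a)=h(b)=0$ and $\theta(J)-\sigma|J|=\sum(h(s')-h(s))$.
\end{proof}

\subsection{Tiles}\label{SS:tiles}
In this subsection $e<\infty$. There are $\ell$ classes modulo $e$ on which $f$ is positive. Choose representatives $a_1,\ldots,a_\ell$ so that the numbers $t_j=f(a_j)$ satisfy $t_1>\cdots>t_\ell>0$. Put
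\[
t_{\ell+1}=\begin{cases}-t_\ell&\text{in types }A^{(2)},\ C^{(1)},\\ 0&\text{in types }A^{(1)},\ D^{(2)}.\end{cases}
\]
We call $1,\ldots,\ell$ the \emph{colors}. The color $\ell$ in type $D^{(2)}$ is \emph{exceptional}, and all other colors are \emph{ordinary}.

If $j$ is ordinary, its \emph{tile} is $\xi_j=\xi[a_j,a_j+e)$, and we say that it has \emph{level} $t_j$. It has exactly one interior point with $f=t_{j+1}$, and this point is not odd. Cutting there divides $\xi_j$ into an ideal $\xi_j'$, which contains the last box, and a ribbon $\xi_j''$, which contains the first.

The exceptional tile is $\xi_\ell=\xi[0,e/2)$, of level $0$. It contains each letter once. It has exactly one interior point with $|f|\leq t_\ell$, and $|f|=t_\ell$ there. Cutting at this point divides it into an ideal $\xi_\ell'$ and a ribbon $\xi_\ell''$.

We now replace each cell of a partition $\nu$ by a tile. Let $j$ be ordinary. Let $z\in\Z^2$ be the translation taking the first box of $\xi_j$ to the position directly right of its last box. It raises contents by $e$. The translates
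\[
\xi_j(r,s)=\xi_j+r(1,1)+(s-r)z,\qquad(r,s)\in\Z^2,
\]
partition $\Z^2$. Let $P_j(\nu)$ be the union of those with $(r,s)$ in the Young diagram of $\nu$.

For the exceptional color, let $P_\ell(1^n)$ consist of $n$ copies of $\xi_\ell$, regarded as a column of tiles. Its order is generated by the orders of the copies and the following relations: whenever $u<u'$ are neighboring boxes of $\xi_\ell$, the box $u'$ of the $r$th copy is less than the box $u$ of the $(r+1)$st.

For any color, let $P'_j(\nu)$ be the disjoint union of the shapes $P_j(1^n)$, one for each column of $\nu$, where $n$ is the length of the column. For the exceptional color we set $P_\ell(\nu)=P'_\ell(\nu)$. When dealing with $P'_j(\nu)$, we regard the diagram of $\nu$ as the disjoint union of its columns.

\begin{lem}\label{L:tiles}
\begin{enumerate}
\item[(i)] If $j$ is ordinary, then $P_j(\nu)$ is a connected skew shape. The last box of $\xi_j(r,s)$ is covered by the first box of $\xi_j(r,s+1)$, and the first box of $\xi_j(r,s)$ is covered by the last box of $\xi_j(r+1,s)$. Every other covering relation between different tiles goes from some $\xi_j(r,s)$ to $\xi_j(r+1,s+1)$.
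\item[(ii)] For any color, every ideal $J$ of $P_j(\nu)$ or $P'_j(\nu)$ has $\theta(J)\geq0$. Equality holds exactly when $J$ is the union of the tiles over an ideal of the diagram.
\end{enumerate}
\end{lem}

\begin{proof}
If $u_c$ is not the last box of $\xi_j$, its right neighbor in $\Z^2$ is $u_{c+1}$ or $u_{c+1}+(1,1)$. If it is not the first box, its lower neighbor is $u_{c-1}$ or $u_{c-1}+(1,1)$. The two remaining neighbors are as stated, by the definition of $z$. So the map sending a box to the index $(r,s)$ of its tile preserves order, and the preimage of a diagram is convex. This proves (i).

For (ii), apply Lemma~\ref{L:slope} to the intersection of $J$ with each tile. A union of tiles is an ideal exactly when the corresponding cells form an ideal, by (i) or by the definition of $P_\ell(1^n)$.
\end{proof}

The imaginary segments of a multisegment are recorded by partitions $\nu^1,\ldots,\nu^\ell$. For ordinary $j$, each segment equivalent to $[a_j,a_j+ke)$ contributes a part $k$ to $\nu^j$. In type $D^{(2)}$ this leaves one admissible segment of degree $k\delta$ for each $k\geq1$, and each copy of it contributes a part $k$ to $\nu^\ell$. Thus a multisegment is the same as a multiset of real admissible segments together with $\ell$ partitions.

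\subsection{Modules Attached to Shapes}\label{SS:modules}

\begin{prp}\label{P:specialize}
Let $P$ be a connected skew shape and $\T$ a tableau of $P$. There is a module $S(P,\T)$, generated by a vector of weight $\ii(\T)$, such that
\[
\ch S(P,\T)=2^{\lfloor\gamma_0(P)/2\rfloor}F_P .
\]
\end{prp}

\begin{proof}
Start with the ring of Witt vectors of $\kk$ if $p>0$, and with $\kk[[t]]$ if $p=0$. Let $\cO$ be its integral closure in an algebraic closure $K$ of its fraction field. This is a valuation ring with residue field $\kk$. Its maximal ideal is uncountable, so we can lift $\iota(c_0)$, and also $q$ in the non-degenerate case, to elements of $\cO$ which are algebraically independent over $\Q$. The contents of $P$ then lie in a component of type $A_\infty$ for the algebra over $K$.

In type $A_\infty$, the quiver Hecke algebra has a simple module with a basis of weight vectors indexed by the tableaux of $P$ \cite{kr1}. By Theorem~\ref{T:known}(i), we get a simple module $H^P$ over $K$ in which each tableau contributes $2^d$ to the dimension of its weight space, where $d=|P|$. These are the calibrated modules; compare \cite[\S5]{hks} and \cite{sw}.

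Let $v\in H^P$ be a homogeneous common eigenvector of the $y_k$ with the eigenvalues prescribed by $\T$. They lie in $\cO$, so $H_\cO=\He(d)_\cO\,v$ is finitely generated over $\cO$. It is torsion free, hence free, and it spans $H^P$. Put $S(P,\T)=\kk\otimes_\cO H_\cO$.

Intersecting $H_\cO$ with a complete flag of $H^P$ stable under the $y_k$ gives an $\cO$-basis in which the $y_k$ are triangular. So each tableau contributes $2^d$ to the dimension of the corresponding weight space of $S(P,\T)$. This is the stated character.
\end{proof}

The exceptional color needs a separate construction. The resulting modules are completely splittable, a class studied at roots of unity in \cite{cw}.

\begin{lem}\label{L:En}
In type $D^{(2)}$ there is a module $E_n$ with $\ch E_n=F_{P_\ell(1^n)}$.
\end{lem}

\begin{proof}
By Theorem~\ref{T:known}(i), it is enough to construct a graded $\mathsf R_{n\delta}$-supermodule with this character. In $P_\ell(1^n)$, the boxes carrying two adjacent letters form an alternating chain. Hence no word of this shape contains a factor $ii$, and a factor $iji$ can occur only if $i$ is an end node of the Dynkin diagram. The two end nodes are the odd letters.

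Let the polynomial generators of $\mathsf R_{n\delta}$ act by zero. On words of the above kind, the relations of \cite[\S3]{kkt} then reduce to the following, after rescaling the generators $\tau_k$:
\begin{itemize}
\item $\tau_k1_\ii=1_{s_k\ii}\tau_k$, and this element is odd exactly when $i_k$ and $i_{k+1}$ are both odd;
\item $\tau_k^21_\ii$ is $0$ if $i_k$ and $i_{k+1}$ are adjacent, and $1_\ii$ otherwise;
\item $\tau_k$ and $\tau_l$ supercommute for $|k-l|>1$, and the braid relations hold.
\end{itemize}

Take a Clifford algebra with one odd generator $g_{uu'}=g_{u'u}$, of square $1$, for each pair of boxes carrying the two different odd letters. Put $g_{uu'}=1$ for all other pairs. For a tableau $\T$, let $g_\T$ be the product, in any order, of the generators $g_{uu'}$ for which the box with letter $\bar0$ comes first in $\T$. On the span of the vectors $g_\T\otimes\T$, define
\[
\tau_k(g_\T\otimes\T)=g_{uu'}g_\T\otimes s_k\T
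\]
if the $k$th and $(k+1)$st boxes $u,u'$ of $\T$ are incomparable, and $\tau_k(g_\T\otimes\T)=0$ otherwise.

Two consecutive boxes of $\T$ are comparable exactly when their letters are adjacent, which gives the quadratic relations. The supercommutation relations are clear. Both sides of a braid relation vanish unless the three boxes involved are pairwise incomparable. In that case their letters are distinct, so at most one Clifford generator appears, and it is the same on both sides. The module is graded by placing it in degree $0$.
\end{proof}

\section{Divided Words}\label{S:words}

\subsection{The Word of a Ribbon}\label{SS:ribbonword}
Let $\xi$ be a ribbon. Choose a minimal box, say with letter $i_1$, and remove the largest ideal $J_1$ all of whose boxes have letter $i_1$. Repeat this with the remaining shape until nothing is left. We obtain sets $J_1,\ldots,J_k$ and a divided word
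\[
\ww(\xi)=i_1^{(|J_1|)}\cdots i_k^{(|J_k|)}.
\]

\begin{lem}\label{L:greedy}
Let $\xi$ be one of the ribbons $\xi_\Delta$, $\xi'_j$, $\xi''_j$, and let $m\xi$ be the disjoint union of $m$ copies of it. Then
\[
\la F_{m\xi},\ww(\xi)^{(m)}\ra=2^{-m\,o(\xi)}.
\]
\end{lem}

\begin{proof}
By maximality, a tableau with this word lists first the $m$ copies of $J_1$, then those of $J_2$, and so on. Each $J_s$ is a disjoint union of single boxes and of dominoes $\{u_{c-1},u_c\}$ with $c$ odd. Every domino halves the number of possible listings. So we must show that, for each odd interior point $c$, the boxes $u_{c-1}$ and $u_c$ are removed at the same step.

Let $v_0$ be the larger of these two boxes and $v'_0$ the smaller. Let $v_1,v_2,\ldots$ and $v'_1,v'_2,\ldots$ be the boxes which follow them as we move away from $c$. The boxes $v_t$ and $v'_t$ have the same letter. We claim:
\begin{equation}\label{E:balanced}
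\text{if $v_0>v_1>\cdots>v_n$, then $v'_1,\ldots,v'_n$ exist in $\xi$ and $v'_0>v'_1>\cdots>v'_n$.}
\end{equation}

As $c$ is odd, we have $f(c+t)=-f(c-t)$, and so $h(c+t)+h(c-t)=2h(c)$. Suppose $\xi=\xi_\Delta$ and $h(c)>0$. The hypothesis of \eqref{E:balanced} says that $h(c+t)<0$ for $1\leq t\leq n$. Then $h(c-t)>0$ for these $t$. In particular no $c-t$ is an endpoint, and the claim follows. The case $h(c)<0$ is symmetric.

Suppose next that $\xi$ is a piece of an ordinary tile $\xi_j$, so that $h=f-t_j$ and $h(c)<0$. The hypothesis says that $f(c-t)>t_j$ for $1\leq t\leq n$. Then $f(c+t)<-t_j\leq t_{j+1}$. So $h(c+t)<0$, and $c+t$ is not an endpoint of the piece, as required. The exceptional tile has no odd interior point. This proves \eqref{E:balanced}.

Let $\rho(u)$ be the step at which $u$ is removed. It is the least $s$ such that $i_s$ is the letter of $u$ and $s\geq\rho(u')$ for all boxes $u'$ covered by $u$. Take $n$ maximal in \eqref{E:balanced}. If $n\geq1$, then $v_n$ is minimal in $\xi$, and $v_t$ covers only $v_{t+1}$ for $1\leq t<n$. By downward induction, $\rho(v_t)\leq\rho(v'_t)$ for $1\leq t\leq n$. In particular $\rho(v_1)\leq\rho(v'_0)$. The box $v_0$ covers only $v'_0$ and, if $n\geq1$, the box $v_1$. Therefore $\rho(v_0)=\rho(v'_0)$.
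\end{proof}

\subsection{The Word of a Tile}\label{SS:tileword}
Let $e<\infty$. For a color $j$ and a partition $\mu$, put
\[
\ww_j=\ww(\xi'_j)\,\ww(\xi''_j),\qquad \ww_j(\mu)=\ww_j^{(\mu_1)}\ww_j^{(\mu_2)}\cdots .
\]

\begin{lem}\label{L:block}
Consider a disjoint union of shapes $P_k(\nu^k)$ or $P'_k(\nu^k)$, one for each color $k$. Let $B$ be the difference of two nested ideals which are unions of tiles, and assume $|B|=m|\xi_j|$.
\begin{enumerate}
\item[(i)] If $B$ contains a tile of color less than $j$, then $\la F_B,\ww_j^{(m)}\ra=0$.
\item[(ii)] Suppose that all tiles of $B$ have color $j$. Then $\la F_B,\ww_j^{(m)}\ra$ equals $2^{-m\,o(\xi_j)}$ if no two of them lie in one column of the diagram, and $0$ otherwise.
\end{enumerate}
\end{lem}

\begin{proof}
By \eqref{E:ideals}, we must find the ideals $J$ of $B$ which have the degree of $m\xi'_j$. Let $J$ be one. Intersect it with each tile, and split the contents into maximal segments $[s,s')$. By Lemma~\ref{L:slope}, the level of the tile lies in $[f(s),f(s')]$, and $f(s)=f(s')$ only if $[s,s')$ is the whole tile.

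For any odd function $\psi:\R\to\R$, the difference $\psi(f(c+1))-\psi(f(c))$ depends only on the letter $\bar c$. Summing it over $J$ and over $m\xi'_j$ gives
\begin{equation}\label{E:psi}
\sum_{[s,s')}\big(\psi(f(s'))-\psi(f(s))\big)=m\big(\psi(t_j)-\psi(t_{j+1})\big).
\end{equation}
Let $U=[t_{j+1},t_j]\cup[-t_j,-t_{j+1}]$. Take $\psi$ continuous, with derivative $0$ inside $U$ and $1$ outside it. The right side of \eqref{E:psi} vanishes and the terms on the left are nonnegative. Hence each $[s,s')$ either is a whole tile or satisfies $[f(s),f(s')]\subseteq U$.

Say that a tile $\xi$ is \emph{cut} if $J\cap\xi$ is neither empty nor all of $\xi$. The level of a cut tile lies in $U$, which leaves three cases.
\begin{enumerate}
\item[(a)] The tile is ordinary of color $j$. Then $f(s')=t_j$, so $s'$ is its right endpoint and there is just one segment $[s,s')$. Also $f(s)\geq t_{j+1}$; in type $A^{(1)}$ with $j=\ell$ this uses $f\geq0$. So $\theta(J\cap\xi)\leq t_j-t_{j+1}$, with equality only if $J\cap\xi=\xi'_j$.
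\item[(b)] The tile is ordinary of color $j+1$. Then $f(s)=t_{j+1}$, so $s$ is its left endpoint and again $\theta(J\cap\xi)\leq t_j-t_{j+1}$.
\item[(c)] The tile is exceptional and $j=\ell$. Only one interior point has $f\in U$, so $J\cap\xi=\xi'_\ell$ and $\theta(J\cap\xi)=t_\ell-t_{\ell+1}$.
\end{enumerate}
Tiles which are not cut contribute $0$ to $\theta(J)=m(t_j-t_{j+1})$. So at least $m$ tiles are cut. Each of them has $|\xi_j|$ boxes, and therefore they make up all of $B$. This proves (i).

In the situation of (ii), equality must hold for each tile, so $J$ can only be the union of the $m$ copies of $\xi'_j$. If two tiles of $B$ lie in one column, then two of them are vertically adjacent. A box of $\xi''_j$ in the upper one is then less than a box of $\xi'_j$ in the lower one, and this union is not an ideal.

If no two tiles lie in one column, then $B$ cannot contain tiles with indices $(r,s)$ and $(r+1,s+1)$, by convexity. By Lemma~\ref{L:tiles}(i), all covering relations between different tiles of $B$ go from a last box, which is in $J$, to a first box, which is not. For the exceptional color there are no such relations at all. Thus $J$ is an ideal, $J\cong m\xi'_j$ and $B\setminus J\cong m\xi''_j$. Now apply Lemma~\ref{L:greedy}, noting that $o(\xi_j)=o(\xi'_j)+o(\xi''_j)$.
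\end{proof}

\subsection{Triangularity}\label{SS:triangularity}
Let $\mm$ be a multisegment, with $m_\Delta$ copies of each real segment $\Delta$ and with partitions $\nu^1,\ldots,\nu^\ell$. If $e=\infty$, omit everything which refers to the partitions. Define
\begin{gather*}
P(\mm)=\bigsqcup_\Delta m_\Delta\xi_\Delta\ \sqcup\ \bigsqcup_jP_j(\nu^j),\qquad
o(\mm)=\sum_\Delta m_\Delta\,o(\xi_\Delta)+\sum_j|\nu^j|\,o(\xi_j),\\
\chi(\mm)=2^{o(\mm)}F_{P(\mm)}.
\end{gather*}
Define $\chi'(\mm)$ in the same way, with $P'_j$ in place of $P_j$. Let $\ww(\mm)$ be the concatenation of the divided words $\ww(\xi_\Delta)^{(m_\Delta)}$ in order of increasing slope, with $\ww_1(\nu^1)\cdots\ww_\ell(\nu^\ell)$ inserted at slope $0$.

Let $d_\sigma(\mm)$ be the total length of the segments of slope $\sigma$. Order multisegments by comparing the sequences
\[
\big((d_\sigma)_{\sigma\in\R};\ -|\nu^1|,\ldots,-|\nu^\ell|;\ \nu^1,\ldots,\nu^\ell\big)
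\]
lexicographically. Here smaller slopes are read first, and partitions are compared lexicographically. This is a total order $\prec$.

From now on a multisegment may involve several components. Fix a total order on the components. We then take disjoint unions of the shapes, add the numbers $o$, concatenate the divided words, and compare one component at a time. Let $\B_\beta$ be the set of multisegments of degree $\beta$, and $\B_d$ the set of those of total length $d$. By Lemma~\ref{L:count}, $|\B_\beta|=\dim U(\mathfrak n)_\beta$.

\begin{prp}\label{P:triangular}
Let $\mm,\nn\in\B_\beta$. Then $\la\chi(\mm),\ww(\nn)\ra=0$ unless $\nn\preceq\mm$, and $\la\chi(\mm),\ww(\mm)\ra=1$. The same holds for $\chi'$.
\end{prp}

\begin{proof}
Different components have no letters in common, so the pairing is a product over components. We may therefore assume that there is only one. Suppose that $P(\mm)$ has a tableau with word $\ww(\nn)$. Let $P_\sigma$ be the part of $P(\mm)$ coming from segments of slope $\sigma$. By Lemmas~\ref{L:slope} and~\ref{L:tiles}, every ideal $J$ of $P_\sigma$ has $\theta(J)\geq\sigma|J|$.

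Go through the slopes in increasing order. Assume that for all $\sigma'<\sigma$, the part of $\ww(\nn)$ of slope $\sigma'$ fills exactly $P_{\sigma'}$. The part of slope $\sigma$ then fills an ideal $J$ of $\bigsqcup_{\sigma'\geq\sigma}P_{\sigma'}$ with $\theta(J)=\sigma|J|$. This forces $J\subseteq P_\sigma$. If the inclusion is proper, then $d_\sigma(\nn)<d_\sigma(\mm)$ and $\nn\prec\mm$.

So we may assume that $d_\sigma(\nn)=d_\sigma(\mm)$ for all $\sigma$. Then $\mm$ and $\nn$ have the same real segments, and the pairing is a product over slopes. By Lemma~\ref{L:greedy}, each nonzero slope contributes the factor $1$.

It remains to treat slope $0$. Let $\mu^1,\ldots,\mu^\ell$ be the partitions of $\nn$. The degree of each factor $\ww_j^{(m)}$ is a multiple of $\delta$. By Lemma~\ref{L:tiles}(ii), it fills a set $B$ as in Lemma~\ref{L:block}. By part (i) of that lemma, the tiles of color at most $j$ are filled by factors of color at most $j$. Hence $|\nu^1|\leq|\mu^1|$. In case of equality the factors of color $1$ fill exactly the tiles of color $1$, so $|\nu^2|\leq|\mu^2|$, and so on. Thus either $\nn\prec\mm$, or $|\nu^j|=|\mu^j|$ for all $j$.

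In the latter case, Lemma~\ref{L:block}(ii) shows that the pairing is $\prod_jK_j$, where $K_j$ is the number of semistandard fillings of the diagram of $\nu^j$ with weight $\mu^j$. For $P'_j$, this only requires the entries to increase down columns. In either case the entries in row $r$ are at least $r$. So $K_j=0$ unless $\nu^j$ dominates $\mu^j$, and $K_j=1$ if $\nu^j=\mu^j$.
\end{proof}

\section{A Classification of Simple Modules}\label{S:classification}

\subsection{Labelling the Simple Modules}\label{SS:labelling}

\begin{lem}\label{L:label}
Give $\B_\beta$ any total order. Suppose that for each $\mm\in\B_\beta$ we have a module $N(\mm)$ of degree $\beta$ and a weight $\ii(\mm)$ of $N(\mm)$, and that $\ii(\nn)$ is a weight of $N(\mm)$ only if $\nn\leq\mm$. Then, up to isomorphism, $N(\mm)$ has exactly one composition factor $L(\mm)$ with the weight $\ii(\mm)$. The $L(\mm)$ are the simple modules of degree $\beta$, without repetition, and every composition factor of $N(\mm)$ is some $L(\nn)$ with $\nn\leq\mm$.
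\end{lem}

\begin{proof}
Choose any composition factor $L(\mm)$ with the weight $\ii(\mm)$. If $L(\nn)$ occurs in $N(\mm)$, then $\nn\leq\mm$. So the $L(\mm)$ are pairwise non-isomorphic, and by Theorem~\ref{T:known}(ii) there are no other simple modules of degree $\beta$. Finally, if $\nn<\mm$, then $\ii(\mm)$ is not a weight of $N(\nn)$, and so is not a weight of $L(\nn)$.
\end{proof}

For a real admissible segment $\Delta$, let $S_\Delta=S(\xi_\Delta,\T)$ for any tableau $\T$. At most one endpoint of $\Delta$ is odd, so
\begin{equation}\label{E:cuspidal}
\ch S_\Delta=2^{o(\xi_\Delta)}F_{\xi_\Delta}.
\end{equation}
For an ordinary color $j$, let $S_j(\nu)=N_j(\nu)=S(P_j(\nu),\T)$, where $\T$ has the word $\ww_j(\nu)$. Such a tableau exists by Proposition~\ref{P:triangular}. For the exceptional color, let
\[
N_\ell(\nu)=E_{\nu'_1}\circ E_{\nu'_2}\circ\cdots,
\]
where $\nu'$ is the conjugate partition. Let $S_\ell(\nu)$ be the submodule generated by the weight space of weight $\ww_\ell(\nu)$, which is nonzero by the same proposition. For every color, $\gamma_0$ is even on $N_j(\nu)$ and $\ch N_j(\nu)=2^{|\nu|o(\xi_j)}F_{P_j(\nu)}$.

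Let $N(\mm)$ be the $\circ$-product of the modules $S_\Delta^{\circ m_\Delta}$ and $N_j(\nu^j)$, taken in the same order as the factors of $\ww(\mm)$. Let $r(\mm)$ be the number of segments of $\mm$ with exactly one odd endpoint. By \eqref{E:shuffle},
\begin{equation}\label{E:chN}
\ch N(\mm)=2^{\lfloor r(\mm)/2\rfloor}\chi(\mm).
\end{equation}
By Proposition~\ref{P:triangular}, Lemma~\ref{L:label} applies to the weights $\ww(\mm)$ and the order $\prec$. We denote the resulting simple modules by $\L(\mm)$.

\begin{cor}\label{C:cuspidal}
Let $\Delta$ be a real admissible segment. Then $S_\Delta$ is simple, and every composition factor of $S_\Delta^{\circ m}$ is isomorphic to $\L(m\Delta)$.
\end{cor}

\begin{proof}
Let $\nn\neq m\Delta$ have the same degree as $m\Delta$. The slopes of its segments are not all equal to that of $\Delta$, but their average, weighted by length, is. So one of them is smaller, and $\nn\succ m\Delta$. This proves the second claim. The first follows from $\la\ch S_\Delta,\ww(\xi_\Delta)\ra=1$ and Theorem~\ref{T:known}(iii).
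\end{proof}

By Lemma~\ref{L:slope}, the $S_\Delta$ are the real cuspidal modules for the convex order defined by the slope. Their characters are given by \eqref{E:cuspidal}.

\subsection{Standard Modules and Their Simple Quotients}\label{SS:standard}
The \emph{big standard module} $\widehat\M(\mm)\subseteq N(\mm)$ is obtained by replacing each factor $N_j(\nu^j)$ by $S_j(\nu^j)$. Exactly $r(\mm)$ of its simple factors $S_\Delta$ have type \texttt{Q}, by Theorem~\ref{T:known}(i). The \emph{standard module} $\M(\mm)$ is obtained by joining these factors with $\circledast$ in place of $\boxtimes$ before inducing. Thus
\begin{equation}\label{E:big}
\widehat\M(\mm)\cong\M(\mm)^{\oplus2^{\lfloor r(\mm)/2\rfloor}}.
\end{equation}

\begin{thm}\label{T:main}
Let $\mm\in\B_d$.
\begin{enumerate}
\item[(i)] The module $\M(\mm)$ has a unique maximal submodule, and the quotient is $\L(\mm)$.
\item[(ii)] Every simple $\He(d)$-module is isomorphic to $\L(\nn)$ for exactly one $\nn\in\B_d$.
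\item[(iii)] We have $[\M(\mm):\L(\mm)]=1$, and every other composition factor of $\M(\mm)$ is some $\L(\nn)$ with $\nn\prec\mm$.
\item[(iv)] If $\mm$ has no segment of exceptional color, then $\ch\M(\mm)=2^{o(\mm)}F_{P(\mm)}$. In particular, $\dim\M(\mm)$ is $2^{d-\lfloor r(\mm)/2\rfloor}$ times the number of tableaux of $P(\mm)$.
\end{enumerate}
\end{thm}

\begin{proof}
Part (ii) and the second half of (iii) follow from Lemma~\ref{L:label}. By \eqref{E:chN} and \eqref{E:big}, each coefficient of $\ch\M(\mm)$ is at most the corresponding coefficient of $\chi(\mm)$. Equality holds under the hypothesis of (iv), and then $\gamma_0=2o(\mm)+r(\mm)$. This proves (iv).

Each $S_j(\nu^j)$ is generated by its weight space of weight $\ww_j(\nu^j)$. By Corollary~\ref{C:cuspidal}, every nonzero quotient of $S_\Delta^{\circ m}$ has the weight $\ww(\xi_\Delta)^{(m)}$, so $S_\Delta^{\circ m}$ is generated by that weight space. Hence $\widehat\M(\mm)$ is generated by its weight space of weight $\ww(\mm)$, and so is its summand $\M(\mm)$. Every simple quotient of $\M(\mm)$ therefore has this weight, and is isomorphic to $\L(\mm)$.

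Finally, $0<\la\ch\M(\mm),\ww(\mm)\ra\leq\la\chi(\mm),\ww(\mm)\ra=1$. By Theorem~\ref{T:known}(iii), $\L(\mm)$ occurs exactly once in $\M(\mm)$. This completes the proof of (i) and (iii).
\end{proof}

\subsection{Special Cases}

\begin{exa}\label{X:hks}
Let $e=\infty$. In type $A_\infty$, take $f$ strictly concave. Then every $\xi_\Delta$ is a row.

In types $B_\infty$ and $C_\infty$, choose $\theta$ so that $f(b)<5bf(b-1)\leq0$ for all $b\geq1$. If $|a|<b$, the slope of $[a,b)$ is less than $-2|f(b-1)|$. Hence $h>0$ at all interior points, and $\xi[a,b)$ is a row. On these segments, the order of increasing slope is the order of decreasing $b$ and, for equal $b$, of decreasing $a$.

In type $B_\infty$ these are all the admissible segments. For the degenerate algebra over $\C$, the simple module $S_{[a,b)}$ has the same character as the segment representation $\Phi_{[a,b-1]}$ of \cite{hks}, and so is isomorphic to it. Thus the $\M(\mm)$ are the standard modules indexed by the set $\B_d$ of \cite[\S8.2]{hks}, and we recover their theorem.
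\end{exa}

\begin{exa}
Consider integral modules of the degenerate algebra for $p=3$, and take $f(1)=1$. The segment $[-1,3)$ has letters $0,0,1,0$ and slope $\frac14$. Its ribbon is $u_{-1}<u_0<u_1>u_2$, so the simple module $S_{[-1,3)}$ has character $6[0,0,0,1]$.

In degree $\delta=2\alpha_0+\alpha_1$ there are three multisegments:
\[
\begin{array}{l|l|l}
\mm&\ch\M(\mm)&\ch\L(\mm)\\\hline
{[1,4)}&2[0,0,1]&2[0,0,1]\\
{[0,2)+[0,1)}&[0,1,0]+2[0,0,1]&[0,1,0]\\
{[1,2)+2[0,1)}&2[1,0,0]+2[0,1,0]+2[0,0,1]&2[1,0,0]
\end{array}
\]
\end{exa}

\begin{rmk}
The degenerate algebra in characteristic $2$ is elementary. The elements $1+c_ic_j$ generate a nilpotent ideal, with quotient $(\kk[x_1,\ldots,x_d]\rtimes S_d)\otimes\kk[c]/(c^2-1)$. By Clifford theory, the simple supermodules are indexed by families $(\lambda^a)_{a\in\kk}$ of $2$-regular partitions of total size $d$.
\end{rmk}

\section{Segment Representations}\label{S:segmentreps}

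We return to a single component. The matrix $\la\ch\L(\mm),\ww(\nn)\ra$ is unitriangular by the results above, so the simple characters are linearly independent. Call a word \emph{straight} if it has the form $w=[\bar a,\overline{a+1},\ldots,\overline{b-1}]$. Proposition~\ref{P:specialize}, applied to a row, gives a module whose only weight is $w$. Hence there is exactly one simple module with this property. It is the \emph{segment representation} $\Phi_w$, also written $\Phi_{[a,b)}$.

\subsection{A Basis for the Grothendieck Group}
Let $\cK$ be the $\Z$-span of the characters of the modules in the component, for all $d$. We identify it with the sum of the Grothendieck groups. It is a ring under $*$, because for simple $L$ and $L'$ the module induced from $L\circledast L'$ has character $\ch L*\ch L'$.

\begin{thm}\label{T:ring}
If the component is not of type $D^{(2)}$, then $\cK$ is the polynomial ring over $\Z$ on the characters $\ch\Phi_\Delta$ of the admissible segments $\Delta$.
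\end{thm}

\begin{proof}
For a ribbon $\xi$, put $[\xi]=2^{\lfloor\gamma_0(\xi)/2\rfloor}F_\xi$. This lies in $\cK$ by Proposition~\ref{P:specialize}. The shape $P_j(1^k)$ is a ribbon on a translate of $[a_j,a_j+ke)$. The reflection $c\mapsto-c-1$ of contents turns a ribbon into an isomorphic shape which is a ribbon on the reflected segment. So each admissible $\Delta$, real or imaginary, carries a ribbon $\xi_\Delta$ such that $\chi'(\mm)$ is the product of the $[\xi_\Delta]$ over the segments of $\mm$.

Pairing with the $\ww(\nn)$ identifies the degree $\beta$ part of $\cK$ with $\Z^{\B_\beta}$. By Proposition~\ref{P:triangular}, the $\chi'(\mm)$ form a basis of $\cK$. In particular the $[\xi_\Delta]$ generate $\cK$.

If two ribbons $\xi$ and $\eta$ differ at just one interior point, and cutting there gives the pieces $\zeta$ and $\zeta'$, then $F_\xi+F_\eta=F_\zeta*F_{\zeta'}$. So $[\xi]+[\eta]$ is an integer multiple of $[\zeta]*[\zeta']$. Thus, modulo products of elements of smaller length, $[\xi_\Delta]$ is congruent to $\pm[\eta]$, where $\eta$ is the row on $\Delta$. Since $[\eta]$ is an integer multiple of $\ch\Phi_\Delta$, induction on the length shows that the $\ch\Phi_\Delta$ generate $\cK$. The number of monomials in them of degree $\beta$ is the rank $|\B_\beta|$, so these monomials form a basis.
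\end{proof}

\subsection{When Segment Representations Suffice}
A \emph{segment classification} of the component is a totally ordered set $\Sigma$ of segment representations with the following two properties:
\begin{enumerate}
\item[(a)] for $\Phi_1\leq\cdots\leq\Phi_n$ in $\Sigma$, all simple quotients of $\Phi_1\circ\cdots\circ\Phi_n$ are isomorphic;
\item[(b)] every simple module in the component is a quotient of exactly one such product.
\end{enumerate}
The theorem of \cite{hks} provides one in type $B_\infty$. The first half of the next proof is modelled on Sch\"utzenberger's argument for factorizations of free monoids \cite{sch}.

\begin{thm}\label{T:sharp}
A component has a segment classification if, and only if, $e=\infty$.
\end{thm}

\begin{proof}
Suppose that $e<\infty$ and that $\Sigma$ exists. By Theorem~\ref{T:known}(ii), the number of ordered products of degree $\beta$ is $\dim U(\mathfrak n)_\beta$. By induction on the height, $\Sigma$ has $\dim\mathfrak n_\beta$ members of degree $\beta$. There is an imaginary root of height $2e$, so $\Sigma$ contains some $\Phi_w$ with $w$ of length $2e$.

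By Frobenius reciprocity, $\Phi_w$ is a quotient of $\Phi_{w_1}\circ\cdots\circ\Phi_{w_n}$ exactly when $w=w_1\cdots w_n$. Indeed, in that case any simple submodule of the restriction of $\Phi_w$ must be $\Phi_{w_1}\circledast\cdots\circledast\Phi_{w_n}$. So every straight word has a unique ordered factorization into words from $\Sigma$.

For a word $w$ of length $n$, let $A_w$ be the matrix over $\Q[[x]]$, indexed by $\Lambda/e\Z$, whose $(a,a+n)$ entry is $x^n$ whenever $[a,a+n)$ has the word $w$, and whose other entries are $0$. Then $A_wA_{w'}=A_{ww'}$, and $A_w=0$ for nonempty words which are not straight. If $Z$ is the matrix of the cyclic shift, unique factorization gives
\[
(1-xZ)^{-1}=\sum_wA_w=\prod_{\Phi_w\in\Sigma}(1-A_w)^{-1},
\]
where the product is taken in the order of $\Sigma$. Taking logarithms of determinants,
\[
\sum_{k\geq1}\frac{x^{ke}}k=\sum_{\Phi_w\in\Sigma}\ \sum_{k\geq1}\frac{\operatorname{tr}A_w^k}k .
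\]
All terms on the right have nonnegative coefficients, and a word of length $2e$ contributes at least $1$ to the coefficient of $x^{2e}$. On the left this coefficient is $\frac12$, a contradiction.

Now let $e=\infty$. Types $A_\infty$ and $B_\infty$ are covered by Example~\ref{X:hks}. In type $C_\infty$, let $\Sigma$ consist of the $\Phi_{[a,b)}$ with $-b\leq a<b$, ordered by decreasing $b$ and, for equal $b$, by \emph{increasing} $a$. Let $N'(\mm)$ be the ordered product belonging to $\mm$. There are no odd letters, so $\ch N'(\mm)=F_P$, where $P$ is the disjoint union of the rows on the segments of $\mm$. Let $n_{b,c}(\mm)$ be the number of segments $[a,b)$ of $\mm$ with $a\leq c$. Put
\[
\vv_b(\mm)=\prod_{c=-b}^{b-1}\bar c^{\,(n_{b,c}(\mm))},
\]
with $c$ increasing, and let $\vv(\mm)$ be the product of the $\vv_b(\mm)$ with $b$ decreasing.

Suppose that $P$ has a tableau with word $\vv(\nn)$. Let $b$ be maximal such that the letter $\overline{b-1}$ occurs. This letter occurs only in $\vv_b(\nn)$, and every row with right endpoint $b$ ends in it. So these rows are filled by $\vv_b(\nn)$, and
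\[
\sum_cn_{b,c}(\mm)\leq\sum_cn_{b,c}(\nn).
\]
In case of equality, read $\vv_b(\nn)$ from the right. No row has two equal consecutive letters, so $n_{b,b-1}(\nn)\leq n_{b,b-1}(\mm)$. If these are equal, then $n_{b,b-2}(\nn)\leq n_{b,b-2}(\mm)$, and so on. If all are equal, these rows contribute the factor $1$ to the pairing, and we pass to the next $b$.

Hence the matrix $\la\ch N'(\mm),\vv(\nn)\ra$ is unitriangular for a lexicographic order. By Lemma~\ref{L:label} and Theorem~\ref{T:known}(iii), $N'(\mm)$ has a single composition factor with the weight $\vv(\mm)$, it occurs once, and every simple module arises in this way from exactly one $\mm$. It remains to show that $N'(\mm)$ is generated by this weight space.

Each power $\Phi_{[a,b)}^{\circ m}$ is simple. For $a>-b$ this follows from Example~\ref{X:hks}, Corollary~\ref{C:cuspidal} and Theorem~\ref{T:main}(iii). For $a=-b$, suppose that $\vv(\nn)$ is one of its weights. The inequalities above show that $\nn$ has at most $m$ segments, all with right endpoint $b$. Comparing lengths gives $\nn=m[-b,b)$, as required.

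The part of the restriction of $\Phi_{[a,b)}^{\circ m}$ in which the first $m$ letters are $\bar a$ has the same character as the simple module $\Phi_{[a,a+1)}^{\circ m}\boxtimes\Phi_{[a+1,b)}^{\circ m}$. So Frobenius reciprocity gives a surjection
\[
\Phi_{[a,a+1)}^{\circ m}\circ\Phi_{[a+1,b)}^{\circ m}\twoheadrightarrow\Phi_{[a,b)}^{\circ m}.
\]
Apply this to the first segment $[a,b)$ of $\mm$, with $m$ its multiplicity. We get a surjection $\Phi_{[a,a+1)}^{\circ m}\circ N'(\mm^-)\twoheadrightarrow N'(\mm)$, where $\mm^-$ is obtained by replacing each copy of $[a,b)$ by $[a+1,b)$ and discarding empty segments. Since $\vv(\mm)=\bar a^{(m)}\vv(\mm^-)$, the claim follows by induction on the length.
\end{proof}

\section{Table of Notation}

\begin{center}
\begin{tabular}{ll}
Notation & First Defined\\ \hline
$I$, $\gamma_0$, $\ch$, $\la F,\ww\ra$, $\ww^{(m)}$ & Section~\ref{SS:characters}\\
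$\Lambda$, $\bar c$, $\omega_c$, $\delta$, $\ell$, odd points & Section~\ref{SS:components}\\
admissible, real and imaginary segments & Section~\ref{SS:segments}\\
$F_P$, $\theta$, $f$, $h$, $\xi_\Delta$, $o(\xi)$ & Section~\ref{SS:ribbons}\\
$t_j$, $\xi_j$, $\xi'_j$, $\xi''_j$, $P_j(\nu)$, $P'_j(\nu)$ & Section~\ref{SS:tiles}\\
$S(P,\T)$, $E_n$ & Section~\ref{SS:modules}\\
$\ww(\xi)$, $\ww_j(\mu)$ & Sections~\ref{SS:ribbonword}, \ref{SS:tileword}\\
$\B_\beta$, $\B_d$, $P(\mm)$, $\chi(\mm)$, $\ww(\mm)$, $\prec$ & Section~\ref{SS:triangularity}\\
$S_\Delta$, $S_j(\nu)$, $r(\mm)$, $\L(\mm)$ & Section~\ref{SS:labelling}\\
$\widehat\M(\mm)$, $\M(\mm)$ & Section~\ref{SS:standard}\\
$\Phi_w$, $\Phi_{[a,b)}$ & Section~\ref{S:segmentreps}
\end{tabular}
\end{center}

\end{document}
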